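\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Groups with decidable Diophantine problem and undecidable existential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a torsion-free two-generator group in which solvability of finite systems of equations is decidable, while the existential theory is undecidable. For every $k$ we also construct such a group in which systems of equations and inequations in $k$ unknowns are decidable, but single equations in $k+1$ unknowns are not. More generally, we determine the possible degrees of unsolvability of these problems, for all numbers of unknowns at once, among finitely generated groups with decidable word problem.
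\end{abstract}

\section{Introduction}

The \emph{Diophantine problem} for a finitely generated group $G$ is to decide whether a finite system of equations with coefficients in $G$ has a solution in $G$. If inequations are allowed as well, it becomes the problem of deciding the \emph{existential theory} of $G$ with constants.

Both problems are decidable in free groups \cite{Mak82,Mak84}, in right-angled Artin groups \cite{DM06}, and in hyperbolic groups \cite{RS95,Dah09,DG10}. For hyperbolic groups, inequations were treated much later than equations and needed further arguments. This leaves open whether they are really harder. One may ask the same about additional unknowns.

\begin{problem}
(1) If a finitely generated group has decidable Diophantine problem, is its existential theory decidable? (2) Is there a number $k$ such that, in finitely generated groups, decidability of systems in $k$ unknowns implies decidability of systems in $k+1$ unknowns?
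\end{problem}

Several related problems are known to be independent. A group with decidable word problem may have undecidable conjugacy, root or order problem \cite{McC70,LM71}, and Collins \cite{Col72} realized any computably enumerable degrees $\mathbf{a}\le\mathbf{b}$ as those of the word and conjugacy problems. This rules out $k=0$ in (2). In the Heisenberg group single equations are decidable and systems are not \cite{DLS15}. For exponential equations, whose unknowns are integers, Bogopolski and Ivanov \cite{BI23} separated one unknown from two. We know of no earlier answer to (1), and of no separation of $k$ unknowns from $k+1$ for arbitrary $k$.

We answer both questions in the negative (Corollaries~\ref{Cor:Inequations} and~\ref{Cor:Unknowns}). In fact the only relations among these problems are the evident ones: allowing more unknowns, or allowing inequations, cannot make a problem easier. Subject to this, all their degrees may be prescribed simultaneously in a two-generator group with decidable word problem (Theorem~\ref{Thm:Main}). Our groups are recursively presented. The method does not give finitely presented examples.

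The first ingredient is a family of \emph{canonical representatives}, in the spirit of Rips and Sela \cite{RS95}, with which we lift solutions from a small cancellation group to the group having one relator fewer (Theorem~\ref{Thm:Lifting}). The closest earlier work is that of Coulon, Fournier-Facio and Ho \cite{CFH25}. They prove such a lifting theorem over all torsion-free non-elementary hyperbolic groups, and use it to control the theory of a direct limit; see also \cite{KS,Mas24} for random groups. Our version is restricted to classical small cancellation, but it allows odd torsion and has an explicit bound. The second ingredient, based on the method of Arzhantseva and Ol'shanskii \cite{AO96}, shows that certain relators cannot be detected by systems with few unknowns, however long these systems are.

\subsection{Systems of equations and their degrees}

Let $G$ be generated by a finite set $Y$. A \emph{system} in the unknowns $\xi_1,\ldots,\xi_k$ is a finite set of \emph{equations} $w=1$ and \emph{inequations} $w\neq 1$, where each $w$ is a word in the unknowns, the elements of $Y$, and their inverses. Its \emph{length} is the sum of the lengths of these words. It is \emph{solvable} in $G$ if some $k$-tuple of elements of $G$ satisfies it. Not every unknown has to occur.

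Let $\Ex_k(G)$ be the set of solvable systems in $k$ unknowns, and let $\Eq_k(G)$ be the subset of those without inequations. Put
\[
\Eq(G)=\bigcup_k\Eq_k(G),\qquad \Ex(G)=\bigcup_k\Ex_k(G).
\]
These are the Diophantine problem and the existential theory, and the case $k=0$ is the word problem. If the word problem is decidable, the sets $\Eq_k(G)$ and $\Ex_k(G)$ are computably enumerable (c.e.), uniformly in $k$.

We write $\oplus$ for the disjoint union of sets of integers and $\equiv$ for truth-table equivalence, which implies Turing equivalence. Recall that a truth-table reduction computes a finite list of queries from its input, and halts whatever the answers to them are.

\subsection{Small cancellation groups}

In this paper a \emph{small cancellation presentation} is a finite presentation $\langle Y\mid\RR\rangle$ satisfying $C'(1/8)$, whose relators are cyclically reduced, have length greater than $8$, and are distinct up to cyclic permutation and inversion. Pieces and reduced diagrams are defined as in \cite[Chapter~V]{LS77}. For $R\in\RR$, an \emph{$R$-cycle} is the subgraph of the Cayley graph traced by a closed path labelled $R$. A \emph{cycle} is an $R$-cycle for some $R$. We collect the known facts that we need.

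\begin{lemma}\label{Lem:Facts}
Let $G=\langle Y\mid\RR\rangle$ be a small cancellation presentation.
\begin{enumerate}
\item Every non-empty reduced word representing $1$ has a subword $U$ such that $UV$ is a cyclic permutation of a relator or of its inverse, where $V$ is a product of at most three pieces. In particular $|U|>|UV|/2$.
\item Every cycle is an embedded circle and contains every geodesic joining two of its vertices. Hence two distinct cycles which share an edge intersect in a single piece.
\item Every non-trivial element of finite order is conjugate to a power of a root of a relator.
\item $G$ is residually finite, and every set of equations in finitely many unknowns is equivalent over $G$ to a finite subset.
\item There is an algorithm which, given the presentation and a system, decides whether the system is solvable in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (iii) see \cite[\S V.4, \S V.10]{LS77}, and for (ii) see \cite[\S2]{GS18}. The group $G$ is hyperbolic, so (v) follows from \cite[Theorem~1]{DG10}. It is linear by \cite{Wis04,Ago13,HW08}, so (iv) follows from Mal'cev's theorem and the Hilbert basis theorem (see \cite{BMR99}).
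\end{proof}

A geodesic word does not contain more than half of a relator. Thus (i) has the following consequence.

\begin{lemma}\label{Lem:Survive}
Let a small cancellation presentation of $G'$ be obtained from one of $G$ by adding generators and relators. If a non-trivial element of $G$ becomes trivial in $G'$, then every geodesic word for it in $G$ contains more than half of one of the added relators.
\end{lemma}

\section{Effective lifting of solutions}

In this section we show that a relator with very short pieces does not help to solve short systems. We use projections to attach to each pair of vertices of the Cayley graph a chain of cycles between them. We then turn each chain into a path by forbidding one edge in every cycle.

\begin{notation}\label{Not:R}
Throughout this section $G=\langle Y\mid\RR\rangle$ is a small cancellation presentation of a group without elements of order two, and $\Gamma$ is its Cayley graph. We fix a relator $R\in\RR$ which is not a proper power, and an integer $\varepsilon\ge1$ bounding the lengths of the pieces of $R$. We put $H=\langle Y\mid \RR\setminus\{R\}\rangle$.
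\end{notation}

\subsection{Projecting to cycles}

We begin with a curvature count of the kind used in \cite{Str90}.

\begin{lemma}\label{Lem:Polygon}
Let $D$ be a reduced diagram for a closed path in $\Gamma$ made of $n$ geodesic sides. The boundary of each face of $D$ is a concatenation of at most $4n$ paths, each of which is a piece or a subpath of a side.
\end{lemma}
\begin{proof}
Let $D_0$ be the maximal subdiagram that contains the face and is homeomorphic to a disc. The boundary path of $D$ runs once around $\partial D_0$, interrupted at some vertices by closed excursions. Each excursion has a corner of the polygon in its interior, since a geodesic never returns to a vertex. So there are at most $n$ \emph{break points} on $\partial D_0$, between which $\partial D_0$ follows a single side. This proves the lemma if $D_0$ has one face.

Otherwise, suppress the vertices of degree two in $D_0$, and let $e(f)$ and $i(f)$ be the numbers of exterior and interior edges of a face $f$. All vertices now have degree at least three, so Euler's formula gives
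\[
\sum_f\kappa(f)\ge6,\qquad\text{where }\kappa(f)=6-2e(f)-i(f).
\]
Along $\partial f$ each exterior edge is followed by an interior one, so $i(f)\ge e(f)$. At most $n$ faces have a break point inside an exterior edge, and these have $\kappa\le3$.

All other faces have $\kappa\le0$. This is clear if $e\ge2$. If $e\le1$, the interior edges are pieces making up at least half of the boundary, so $i>4$ when $e=1$ and $i>8$ when $e=0$. Consequently $\kappa(f)\ge 6-3n$ for every $f$, that is, $2e(f)+i(f)\le3n$. Subdividing at the break points adds at most $n$ paths.
\end{proof}

\begin{lemma}\label{Lem:Nearest}
Let $\Pi$ be an $R$-cycle and $\gamma$ a geodesic from $g$ to $h$ with no edge in $\Pi$. If $p$ and $q$ are vertices of $\Pi$ nearest to $g$ and $h$ respectively, then $d(p,q)\le20\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that $p\ne q$. Let $\alpha\subset\Pi$ be a geodesic from $p$ to $q$ and let $\beta$ be the complementary arc of $\Pi$. Take a reduced diagram $D$ for the quadrilateral with sides $[g,p]$, $\alpha$, $[q,h]$ and $\gamma^{-1}$. Among these sides only $\alpha$ has edges in $\Pi$.

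If a face of $D$ maps onto $\Pi$, then $\beta$ is covered by at most $16$ pieces by Lemma~\ref{Lem:Polygon}, and $|\alpha|\le|\beta|\le16\varepsilon$. If there is no such face, we attach one along $\alpha$. The new diagram is reduced. Its boundary has five geodesic sides, since $\beta$ is a union of two geodesics, and none of them contains an edge of $\alpha$. So $\alpha$ is covered by at most $20$ pieces.
\end{proof}

Let $\CC$ be the collection consisting of the vertices of $\Gamma$ and the $R$-cycles. For distinct $P,Q\in\CC$ let $\pi_Q(P)$ be the set of all vertices of $Q$ which are nearest, within $Q$, to some vertex of $P$. Put
\[
d_Q(P,P')=\diam\big(\pi_Q(P)\cup\pi_Q(P')\big).
\]
This is zero when $Q$ is a vertex. If $\gamma$ is a geodesic from $g$ to $h$ having exactly $m$ edges in the $R$-cycle $\Pi$, then
\begin{equation}\label{Eqn:Overlap}
|d_\Pi(g,h)-m|\le40\varepsilon .
\end{equation}
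For $m=0$ this follows from Lemma~\ref{Lem:Nearest}, applied to $\gamma$ and to the trivial paths at $g$ and $h$. For $m>0$ the intersection $\gamma\cap\Pi$ is a subpath of $\gamma$, and we apply the lemma to the parts of $\gamma$ before and after it.

\begin{lemma}\label{Lem:Axioms}
Put $\theta=125\varepsilon$. For distinct $P,P',Q\in\CC$ the following hold.
\begin{itemize}
\item[(P0)] $d_Q(P,P)\le\theta$.
\item[(P1)] If $d_Q(P,P')>\theta$ then $d_P(Q,P')\le\theta$.
\item[(P2)] Given $P$ and $P'$, only finitely many $Q$ satisfy $d_Q(P,P')>\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
A geodesic between two vertices of $P$ lies in $P$, so it has at most $\varepsilon$ edges in $Q$. By (\ref{Eqn:Overlap}) we have $d_Q(P,P)\le41\varepsilon$, which gives (P0).

Let $\gamma$ be a shortest path from $P$ to $P'$, with endpoints $g$ and $h$. If $d_Q(P,P')>\theta$, then $d_Q(g,h)>\theta-82\varepsilon>40\varepsilon$. Hence $Q$ is a cycle containing an edge of $\gamma$, and (P2) follows. Choose a vertex $v$ of $\gamma\cap Q$. The part of $\gamma$ from $v$ to $h$ has no edge in $P$, so $d_P(Q,P')\le20\varepsilon+82\varepsilon\le\theta$.
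\end{proof}

These are the projection axioms of Bestvina, Bromberg and Fujiwara. We will use the \emph{standard paths} of \cite{BBFS19}. The statement below combines Theorem~4.1 of that paper with its Lemma~2.2, Proposition~2.3, Lemma~3.1 and Lemma~3.6, for $K=33\theta$.

\begin{proposition}[\cite{BBFS19}]\label{Prop:BBFS}
Let a group act on a collection $\CC$ of metric spaces with projections satisfying (P0)--(P2), preserving the metrics and the projections. To all distinct $P,P'\in\CC$ one can assign a finite sequence $S(P,P')=(P=P_0,P_1,\ldots,P_m=P')$ of distinct elements of $\CC$ with the following properties.
\begin{enumerate}
\item The assignment is equivariant, and $S(P',P)$ is the reverse of $S(P,P')$.
\item $d_{P_i}(P,P')>31\theta$ for $0<i<m$, and $d_Q(P_i,P_{i+1})\le35\theta$ whenever $0\le i<m$ and $Q\ne P_i,P_{i+1}$.
\item Two elements which are inner terms of both $S(P,P'')$ and $S(P',P'')$ occur in the same order in the two sequences.
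\item For distinct $P,P',P''$, the path $S(P,P')$ consists of an initial part of $S(P,P'')$, at most three further steps, and a terminal part of $S(P'',P')$.
\end{enumerate}
\end{proposition}

In our situation all inner terms are $R$-cycles, by (ii).

\subsection{Lifting with canonical representatives}

The word $R$ is neither a proper power nor conjugate to its inverse in the free group. So each $R$-cycle is traced by exactly one closed path labelled $R$. This numbers its edges and its vertices by $\Z/|R|\Z$, equivariantly, and shows that $G$ acts freely on $\CC$. No element exchanges two members of $\CC$, because it would have order two. We may therefore choose, for all distinct $P,P'\in\CC$, a shortest path $c(P,P')$ from $P$ to $P'$ in such a way that
\[
c(gP,gP')=g\,c(P,P'),\qquad c(P',P)=c(P,P')^{-1}.
\]
We call these paths \emph{connectors}. The connector $c(P,P')$ has no edge in $P$ or $P'$. Hence (\ref{Eqn:Overlap}) and Proposition~\ref{Prop:BBFS}(ii) show that the connector of a step of a standard path has at most
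\begin{equation}\label{Eqn:Connector}
35\theta+40\varepsilon\le4500\varepsilon
\end{equation}
edges in any one $R$-cycle.

Fix $\mu\in\Z/|R|\Z$. Removing the edge numbered $\mu$ from an $R$-cycle leaves a segment. A walk in $\CC$, with consecutive terms distinct, thus has a \emph{realization} in $\Gamma$: we follow the connectors, and join successive ones inside the intermediate term by the unique reduced path that avoids its edge $\mu$. We call these joining paths \emph{arcs}. Since a segment is a tree, deleting a backtrack from a closed walk changes its realization only by a homotopy in the graph $\Gamma$.

For $g\ne1$ let $\sigma_\mu(g)\in H$ be the element represented by the label of the realization of $S(1,g)$, and put $\sigma_\mu(1)=1$. Then $\sigma_\mu(g)$ maps to $g$, and $\sigma_\mu(g^{-1})=\sigma_\mu(g)^{-1}$. For $y\in Y$ the path $S(1,y)$ has no inner term, by (\ref{Eqn:Overlap}), and $\Gamma$ has no loops or multiple edges. So $\sigma_\mu(y)=y$.

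\begin{lemma}\label{Lem:Multiplicative}
For any $g,h\in G$, the equality $\sigma_\mu(g)\sigma_\mu(h)=\sigma_\mu(gh)$ fails in $H$ for fewer than $10^8\varepsilon$ values of $\mu$.
\end{lemma}
\begin{proof}
We may assume that $|R|\ge10^8\varepsilon$. We may also assume that the vertices $1,g,gh$ are distinct, since otherwise the equality always holds. Consider the triangle of standard paths on these vertices, and at each vertex take the maximal common initial part of the two paths leaving it. The parts at the two ends of one side have no step in common. Indeed, the ends of such a step would be two cycles that occur in opposite orders on the paths to the third vertex, contrary to Proposition~\ref{Prop:BBFS}(iii).

We may thus cancel all three common parts. By Proposition~\ref{Prop:BBFS}(iv) this leaves a closed walk with at most nine steps. Its realization $Q_\mu$ consists of at most nine connectors and nine arcs, and the endpoints of the arcs do not depend on $\mu$. The label of $Q_\mu$ is conjugate in $H$ to $\sigma_\mu(g)\sigma_\mu(h)\sigma_\mu(gh)^{-1}$.

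Suppose that this label is non-trivial in $H$. Then a reduced diagram for $Q_\mu$ over $G$ has a face mapping onto an $R$-cycle $\Pi$. Each arc is a union of two geodesics, so Lemma~\ref{Lem:Polygon} applies with $n\le27$, and divides $\Pi$ into at most $108$ paths. Those which are pieces, or parts of arcs on other cycles, have length at most $\varepsilon$. Those which are parts of connectors are bounded by (\ref{Eqn:Connector}). Hence the arcs lying on $\Pi$ itself cover all but at most $M=108\cdot4500\varepsilon<|R|$ edges of $\Pi$.

They do not cover the edge $\mu$. Walking along $\Pi$ from this edge, we therefore reach an endpoint of an arc within $M$ steps. So $\mu$ lies within distance $M$ of one of at most $18$ residues that do not depend on $\mu$. Finally, $18(2M+1)<10^8\varepsilon$.
\end{proof}

\begin{theorem}\label{Thm:Lifting}
In the setting of Notation~\ref{Not:R}, let $\Sigma$ be a system of length $\ell$, and suppose that $|R|\ge10^8\varepsilon\ell$. Then every solution of $\Sigma$ in $G$ is the image of a solution in $H$.
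\end{theorem}
\begin{proof}
Substitute the solution into an equation of $\Sigma$, and let $g_1,\ldots,g_s$ be the values of its successive letters. Consider the pairs $(g_1\cdots g_{i-1},g_i)$. All the equations together give at most $\ell$ pairs, so Lemma~\ref{Lem:Multiplicative} provides a $\mu$ for which $\sigma_\mu$ is multiplicative on each of them. Then
\[
\sigma_\mu(g_1)\cdots\sigma_\mu(g_s)=\sigma_\mu(1)=1.
\]
Since $\sigma_\mu$ respects inverses and generators, it takes the solution to a tuple in $H$ satisfying the equations. The inequations hold in $H$ because they hold in the quotient $G$.
\end{proof}

\section{Groups with prescribed degrees}

The plan of the construction is as follows. To each question of the form `is $i$ in the given c.e.\ set?' we assign a \emph{gadget}, which consists of new generators and relators, and a system that is solvable only if the gadget is present. When the answer turns out to be positive, we express the new generators by very long words in two fixed letters $a$ and $b$. Recording a late answer by a long relator is a familiar device (see \cite{McC70}). Theorem~\ref{Thm:Lifting} will ensure that a given system is affected by a computable finite list of gadgets only. It then remains to discard from this list the gadgets which the system cannot detect.

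\subsection{Standard presentations}

For $N\ge20$ put
\[
L_N=N\cdot N!,\qquad E_N=\{e\cdot N!\;:\;N\le e<2N\}\subset[L_N,2L_N).
\]
The sets $E_N$ are pairwise disjoint. For distinct letters $z_1,\ldots,z_r$ with $r\ge2$, define
\[
w_N(z_1,\ldots,z_r)=\prod_{e\in E_N}z_1^e z_2^e\cdots z_r^e,
\]
where the product is taken in increasing order of $e$. The powers $z_i^e$ are called \emph{blocks}. A block together with the letters just before and just after it is a \emph{flanked block}.

\begin{definition}
A \emph{standard relator of index $N$} is a word $w_N(z_1,\ldots,z_r)\,t$, where the \emph{tail} $t$ is either empty or $y^{\pm1}$ for a generator $y\notin\{z_1,\ldots,z_r\}$. A finite presentation is \emph{standard} if its generators include $a$ and $b$, and its relators are
\begin{enumerate}
\item standard relators with pairwise distinct indices, and
\item words $x^p$, where $p\ge11$ is prime, $x\ne a,b$, and $x$ occurs in the other relators only as a tail.
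\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem:Standard}
A standard presentation is a small cancellation presentation of a group without elements of order two. The group is torsion-free if there are no relators $x^p$. A relator of index $N$ is not a proper power, has length at least $2NL_N$, and has pieces of length less than $4L_N$.
\end{lemma}
\begin{proof}
A flanked block is determined by its letter and its length, so it occurs in only one position among all the cyclic relators and their inverses. In a relator of index $N$, every cyclic subword of length $4L_N$ contains a flanked block. This proves the last assertion. The pieces of $x^p$ have length at most $1$. Hence $C'(1/8)$ holds, and the assertions about torsion follow from Lemma~\ref{Lem:Facts}(iii).
\end{proof}

From now on we use the same symbol for a standard presentation and for the group it defines.

\begin{lemma}\label{Lem:Harmless}
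Let $\Lambda$ be standard and let $\Sigma$ be a system over $\Lambda$. In each of the following cases, $\Sigma$ is solvable in $\Lambda'$ if and only if it is solvable in $\Lambda$.
\begin{enumerate}
\item $\Lambda'$ is standard and is obtained from $\Lambda$ by adding finitely many standard relators of index at least $N_0$, where $N_0$ depends only on $\Lambda$ and $\Sigma$.
\item $\Lambda'=\Lambda*\langle x\rangle$.
\item $\Lambda'=\Lambda*\langle x\mid x^p\rangle$, where $p$ is a sufficiently large prime.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be the length of $\Sigma$.

(i) If $N_0\ge2\cdot10^8\ell$, then Theorem~\ref{Thm:Lifting} applies to each added relator, with $\varepsilon=4L_N$. Removing these relators one at a time lifts a solution from $\Lambda'$ to $\Lambda$. Conversely, fix a solution in $\Lambda$. Its inequations give finitely many non-trivial elements, and these survive in $\Lambda'$ for large $N_0$, by Lemma~\ref{Lem:Survive}.

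(ii) Apply (i) to $\Lambda*\langle x\rangle$ and the relator $w_N(a,b)x^{-1}$, for large $N$. The quotient is $\Lambda$.

(iii) By (ii), it suffices to turn a solution in $\Lambda'$ into one in $\Lambda*\langle x\rangle$. For a non-zero residue $m$ modulo $p$, let $\phi(s)$ be the integer of least absolute value congruent to $ms$. Replacing each syllable $x^s$ of a normal form by $x^{\phi(s)}$ defines a map $\phi_*:\Lambda'\to\Lambda*\langle x\rangle$. This map fixes $\Lambda$, respects inverses, and sends non-trivial elements to non-trivial elements.

When two normal forms $g$ and $h$ are multiplied, at most one pair of syllables $x^s,x^{s'}$ merges without cancelling. We have $\phi_*(g)\phi_*(h)=\phi_*(gh)$ if there is no such pair, or if $|\phi(s)|,|\phi(s')|<p/4$. Evaluating all the words of $\Sigma$ at a given solution takes at most $\ell$ multiplications, and so involves at most $2\ell$ such residues. If $p>4^{2\ell}$, the pigeonhole principle gives an $m\neq0$ with $|\phi(s)|<p/4$ for all of them. Then $\phi_*$ takes the solution to a solution.
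\end{proof}

\subsection{Gadgets and their tests}

A \emph{gadget of arity $r\ge1$} consists of a set $X$ of $r$ new generators and of the relators in one row of the following table. We write $X=\{x\}$ when $r=1$, and we always require $N\ge200r^2$. The \emph{test} of the gadget is the system in the last column, in which the elements of $X$ are read as unknowns.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|l|l}
\textbf{Type}&\textbf{Arity}&\textbf{Relators}&\textbf{Test}\\ \hline
A&$1$&$w_N(x,b)\,a$&$w_N(x,b)\,a=1$\\ \hline
A&$r\ge2$&$w_N(X)\,a$&$w_N(X)\,a=1$\\ \hline
B&$1$&$x^p$&$x^p=1,\ x\ne1$\\ \hline
B&$r\ge2$&$w_N(X),\ldots,w_{N'}(X)$&$w_N(X)=\cdots=w_{N'}(X)=1,$\\
&&&$w_{N'+1}(X)\ne1$
\end{tabular}
\end{center}

To \emph{attach} a gadget to a standard presentation is to add these generators and relators. We do so only when the result is again standard.

\begin{lemma}\label{Lem:Tests}
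The test of a gadget is solvable in every group obtained by attaching that gadget. Given a standard presentation $K$, a type and an arity, there are gadgets of this type and arity, with $N$ or $p$ arbitrarily large, whose tests are not solvable in $K$.
\end{lemma}
\begin{proof}
The generators $X$ satisfy the test. Only $w_{N'+1}(X)\ne1$ needs comment. This word contains no flanked block of any relator, so it does not contain more than half of a relator, and Lemma~\ref{Lem:Facts}(i) applies.

For the second assertion consider first type A. We have $a\ne1$ in $K$, so $a$ survives in some finite quotient $Q$. If $N\ge|Q|$, every exponent in $E_N$ is divisible by $|Q|$. A solution of the test would then give $a=1$ in $Q$.

For type B and arity one, take a prime $p$ which is not the order of an element of $K$. For type B and larger arity, the equations $w_M(X)=1$ with $M\ge N$ are equivalent over $K$ to those with $N\le M\le N'$ for some $N'$, by Lemma~\ref{Lem:Facts}(iv). For this $N'$ the test has no solution.
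\end{proof}

\subsection{Hiding gadgets from systems}

In Lemma~\ref{Lem:Harmless} the relators are chosen after the system. In the next statement the gadget is fixed, and the system may be arbitrarily long.

\begin{proposition}\label{Prop:Hidden}
Let $\Lambda'$ be obtained from a standard presentation $\Lambda$ by attaching a gadget of arity $r$. Then $\Lambda$ embeds in $\Lambda'$. Moreover, a system $\Sigma$ over $\Lambda$ in $k$ unknowns which is solvable in $\Lambda'$ is solvable in $\Lambda$, provided that
\begin{enumerate}
\item the gadget has type B and $\Sigma$ has no inequations, or
\item $k<r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Any subword making up more than half of a relator of the gadget contains a letter of $X^{\pm1}$. So $\Lambda$ embeds by Lemma~\ref{Lem:Survive}. This also proves (ii) for $r=1$. In case (i), $\Lambda$ is a free factor of $\Lambda'$, and we apply a retraction.

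It remains to prove (ii) for $r\ge2$. Let $g_1,\ldots,g_k\in\Lambda'$ be a solution. We will find a subgroup $M$ of $\Lambda*F(X)$ which contains $\Lambda$ and maps injectively onto a subgroup of $\Lambda'$ containing the $g_i$. Then $\Sigma$ is solvable in $\Lambda*F(X)$, and hence in $\Lambda$ by Lemma~\ref{Lem:Harmless}(ii).

\textbf{Choice of a graph.}
Consider finite connected graphs $\Theta$ with a base vertex $o$, whose edges are labelled either by letters of $X^{\pm1}$ (\emph{$X$-edges}) or by elements of $\Lambda$ (\emph{$\Lambda$-edges}). Form $\Theta^+$ by adding at $o$ a loop for each element of $\Lambda$. Let $M(\Theta)\le\Lambda*F(X)$ be the group of labels of closed paths at $o$ in $\Theta^+$. Call $\Theta$ \emph{admissible} if its first Betti number is at most $k$ and the image of $M(\Theta)$ in $\Lambda'$ contains $g_1,\ldots,g_k$. A wedge of $k$ circles spelling the $g_i$ is admissible.

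Choose an admissible $\Theta$ with as few $X$-edges as possible and, subject to this, with as few vertices as possible. Put $M=M(\Theta)$. No vertex other than $o$ has valence one. Distinct $X$-edges leaving a vertex have distinct labels, since otherwise we could fold them together.

Further, a path of $\Lambda$-edges in $\Theta^+$ with trivial label is closed. Suppose that such a path joins $v$ to $v'\ne v$, and let $\Delta$ be the component of the union of the $\Lambda$-edges of $\Theta$ containing them. Take as its root $o$ if $o\in\Delta$, and $v$ otherwise. Using a spanning tree, replace $\Delta$ by a star centred at the root together with loops at the root. This can be done without changing the vertices, the Betti number, or the set of labels of $\Lambda$-paths between any two vertices. We may assume that $v'$ is not the root. The $\Lambda$-paths in $\Theta^+$ from the root to $v$ have the same set of labels as those from the root to $v'$. So deleting the edge of the star at $v'$ and identifying $v'$ with $v$ changes neither $M$ nor the Betti number. This contradicts minimality.

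\textbf{Reading a relator in the graph.}
Suppose that a non-trivial element of $M$ becomes trivial in $\Lambda'$. Represent it by a closed path in $\Theta^+$ with as few $X$-edges as possible. Maximal $\Lambda$-subpaths with trivial label are closed, and we delete them. Two consecutive $X$-edges cannot then have inverse labels, since they would form a backtrack. Writing the label of each maximal $\Lambda$-subpath as a geodesic word, we obtain a non-empty reduced word which is trivial in $\Lambda'$.

Let $U$ and $V$ be as in Lemma~\ref{Lem:Facts}(i). A geodesic word of $\Lambda$ cannot contain more than half of a relator of $\Lambda$, so $UV$ comes from a relator of the gadget. Let $N$ now denote the index of that relator, and put $L=L_N$. If $U$ begins or ends with the tail, move that letter to $V$. Then $|V|\le13L$, and $U$ is the label of a path $\rho$ in $\Theta^+$ consisting of $X$-edges and at most one $\Lambda$-path $q$, which reads the tail.

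Call a vertex of $\Theta$ a \emph{node} if it is $o$, has valence at least three, or is an endpoint of $\rho$ or of $q$. There are at most $2k+5$ nodes, and they cut $\Theta$ into at most $3k+4$ \emph{branches}. The part of $\rho$ outside $q$ is a concatenation of whole branches made of $X$-edges.

Suppose that the label of one of these branches contains a flanked block of $U$. Then $\rho$ traverses this branch exactly once, because neither the flanked block nor its inverse occurs elsewhere in $U$. Add to $\Theta$ a path labelled $V$ from the end of $\rho$ to its beginning, using a $\Lambda$-edge labelled $1$ if $V$ is empty. Then delete the interior of the branch. The loop formed by $\rho$ and the new path is trivial in $\Lambda'$ and crosses the branch once. Hence the resulting graph is connected, has the same Betti number, and represents the same subgroup of $\Lambda'$. This is the move of \cite{AO96}. By minimality the branch has length at most $|V|\le13L$. We conclude that at most $13(3k+4)$ blocks of $U$ lie, together with both neighbouring letters, inside one branch.

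\textbf{Counting blocks.}
Since $k<r$, there is a letter $x\in X$ for which the edges labelled $x^{\pm1}$ form a forest. As no folds are possible, this forest is a disjoint union of segments. The cyclic subword consisting of $V$ and the two end letters of $U$ meets at most $15$ blocks. So at least $N-15$ blocks in the letter $x$ lie in $U$ together with both neighbouring letters.

Consider such a flanked block which is not inside one branch. The path reading the block contains a node. Each endpoint of this path is a node or an end of the $x$-segment containing it: at an endpoint which is not a node, the only other edge carries a different letter. Hence both endpoints belong to a fixed set of at most $3(2k+5)$ vertices, namely the nodes and the ends of the $x$-segments through them. Distinct blocks in the letter $x$ have distinct lengths, so they have distinct pairs of endpoints. Therefore
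\[
N\le15+13(3k+4)+9(2k+5)^2\le 36r^2+147r+109<200r^2,
\]
contrary to the definition of a gadget. Thus $M$ embeds in $\Lambda'$.
\end{proof}

\subsection{Constructing the group}

Let $(A_k)_{k\ge1}$ and $(B_k)_{k\ge1}$ be uniformly c.e.\ subsets of $\N$. Number the triples $(\mathrm{A},k,i)$ and $(\mathrm{B},k,i)$, where $k\ge1$ and $i\in\N$, computably by $j=1,2,\ldots$. The first two entries of the $j$th triple are the \emph{type} and the \emph{arity} of $j$. Let $J$ consist of the numbers of the triples $(\mathrm{A},k,i)$ with $i\in A_k$ and of the triples $(\mathrm{B},k,i)$ with $i\in B_k$. Write $[t]=\{1,\ldots,t\}$. Since $J$ is c.e., it is the union of a computable chain of finite sets $\emptyset=J_0\subseteq J_1\subseteq\cdots$ with $J_t\subseteq[t-1]$ for $t\ge1$.

At stage $t\ge1$ we will choose, for each $j\in J_t\setminus J_{t-1}$, a set of relators
\[
\mathcal{U}_j=\{w_{N_x}(a,b)\,x^{-1}\;:\;x\in X_j\}.
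\]
We will also choose a gadget with the type and arity of $t$, having new generators $X_t$, relators $\mathcal{W}_t$ and test $T_t$. For every set $S$ with $J_t\subseteq S\subseteq[t]$, these choices define
\[
\Lambda_t(S)=\big\langle\, a,\ b,\ X_j\ (j\in S)\ \big|\ \mathcal{W}_j\ (j\in S),\ \mathcal{U}_j\ (j\in J_t)\,\big\rangle .
\]
Thus $\Lambda_0(\emptyset)=F(a,b)$. We think of $S$ as a guess at $J\cap[t]$. Let $\mathcal{L}_t$ consist of $T_1,\ldots,T_t$ and of the first $t$ terms of a computable list of all systems with coefficients in $\{a,b\}$.

At the start of stage $t$ we go through all $\Sigma\in\mathcal{L}_{t-1}$ and all groups $\Lambda_{t-1}(S)$. By Lemma~\ref{Lem:Facts}(v) we can decide whether $\Sigma$ is solvable there and, if it is, find a solution. Let $m_t\ge m_{t-1}$ bound the lengths of the words obtained by substituting these solutions into the inequations, where $m_0=0$. We then make the choices of stage $t$ so that the following hold.
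\begin{itemize}
\item[(R1)] $\Lambda_t([t])$ is standard, and all standard relators chosen at stage $t$ are longer than $2m_t$.
\item[(R2)] If $J_t\subseteq S\subseteq[t]$ and $\Sigma\in\mathcal{L}_{t-1}$ is solvable in $\Lambda_t(S)$, then $\Sigma$ is solvable in $\Lambda_{t-1}(S\setminus\{t\})$.
\item[(R3)] If $J_t\subseteq S\subseteq[t]$, then $T_t$ is solvable in $\Lambda_t(S)$ exactly when $t\in S$.
\end{itemize}

\begin{lemma}
Choices satisfying (R1)--(R3) exist and can be found effectively.
\end{lemma}
\begin{proof}
Only finitely many systems $\Sigma$ and sets $S$ are involved. By Lemma~\ref{Lem:Harmless}(i), any sufficiently large distinct indices $N_x$ give (R2) for the sets $S$ not containing $t$. Fix such indices and put $K=\Lambda_t([t-1])$.

By Lemma~\ref{Lem:Tests}, choose a gadget whose test is not solvable in $K$. If its parameter $N$ or $p$ is large enough, then (R1) holds, and Lemma~\ref{Lem:Harmless} gives (R2) for the sets containing $t$. If $t\in S$, then $T_t$ is solvable in $\Lambda_t(S)$ by Lemma~\ref{Lem:Tests}. If $t\notin S$, then $K$ is obtained from $\Lambda_t(S)$ by attaching gadgets. So $\Lambda_t(S)$ embeds in $K$, and $T_t$ is not solvable in it. This proves (R3).

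The three conditions are decidable by Lemma~\ref{Lem:Facts}(v), so suitable choices can be found by search.
\end{proof}

Now define
\[
G=\big\langle\, a,\ b,\ X_j\ (j\in J)\ \big|\ \mathcal{W}_j,\ \mathcal{U}_j\ (j\in J)\,\big\rangle .
\]
The relators $\mathcal{U}_j$ show that $a$ and $b$ generate $G$. The group $G$ is the direct limit of the groups $G_t=\Lambda_t(J\cap[t])$.

\begin{lemma}\label{Lem:Stable}
A system $\Sigma\in\mathcal{L}_t$ is solvable in $G$ if and only if it is solvable in $G_t$.
\end{lemma}
\begin{proof}
Words representing a solution in $G$ represent a solution in $G_s$ for some $s\ge t$. Repeated use of (R2) shows that $\Sigma$ is solvable in $G_t$.

Conversely, suppose that $\Sigma$ is solvable in $G_t$, and take the solution found at the start of stage $t+1$. Its inequations give non-trivial elements of length at most $m_{t+1}$. For $s>t$, every relator of $G_s$ which is not a relator of $G_t$ was chosen after stage $t$. It is therefore either longer than $2m_{t+1}$ or a power of a letter which is not a generator of $G_t$. By Lemma~\ref{Lem:Survive} our elements survive in every $G_s$, and hence in $G$.
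\end{proof}

We can now state and prove our main theorem.

\begin{theorem}\label{Thm:Main}
Let $(A_k)_{k\ge1}$ and $(B_k)_{k\ge1}$ be uniformly computably enumerable sets. There is a two-generator group $G$ with decidable word problem such that, uniformly in $k\ge1$,
\begin{align*}
\Eq_k(G)&\equiv A_1\oplus\cdots\oplus A_k,\\
\Ex_k(G)&\equiv A_1\oplus\cdots\oplus A_k\oplus B_1\oplus\cdots\oplus B_k.
\end{align*}
In particular $\Eq(G)\equiv\bigoplus_kA_k$ and $\Ex(G)\equiv\bigoplus_k(A_k\oplus B_k)$. Moreover,
\begin{enumerate}
\item $A_k$ many-one reduces, uniformly in $k$, to solvability of single equations in $k$ unknowns;
\item $B_k$ many-one reduces, uniformly in $k$, to solvability of coefficient-free systems in $k$ unknowns with one inequation;
\item if $B_1$ is empty, then $G$ is torsion-free.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ be the group just constructed. By Lemma~\ref{Lem:Stable} and (R3), the test $T_j$ is solvable in $G$ if and only if $j\in J$. This proves (i) and (ii), and reduces the right-hand sides to the left-hand sides.

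For the converse, let $\Sigma$ be a system in $k\ge0$ unknowns, and compute $t$ with $\Sigma\in\mathcal{L}_t$. Call $j\in[t]$ \emph{relevant} if its arity is at most $k$ and, in case $\Sigma$ has no inequations, its type is A. Ask which of the relevant $j$ belong to $J$. These are queries to the appropriate right-hand side. Put
\[
S=J_t\cup\{j\in J\cap[t]\;:\;j\text{ is relevant}\}.
\]
No element of $(J\cap[t])\setminus S$ lies in $J_t$. So $G_t$ is obtained from $\Lambda_t(S)$ by attaching gadgets one after another, and each of them satisfies condition (i) or (ii) of Proposition~\ref{Prop:Hidden}. By that proposition and Lemma~\ref{Lem:Stable}, $\Sigma$ is solvable in $G$ if and only if it is solvable in $\Lambda_t(S)$. We decide the latter by Lemma~\ref{Lem:Facts}(v).

This procedure halts whatever answers it is given, so it is a truth-table reduction. For $k=0$ it makes no queries, and it solves the word problem.

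Finally, if $B_1$ is empty then no $G_t$ has a relator $x^p$. These groups are then torsion-free, and so is their direct limit.
\end{proof}

\begin{remark}
The theorem accounts for every pattern of degrees that can occur. If $K$ is any finitely generated group with decidable word problem, then the sets $A_k=\Eq_k(K)$ and $B_k=\Ex_k(K)$ are uniformly c.e., and the two displayed equivalences hold for $K$.
\end{remark}

We finish with the answers to the two questions of the introduction. Let $Z$ be a c.e.\ set which is not computable. In each proof below, the sets $A_k$ and $B_k$ that are not mentioned are empty. A \emph{quasi-identity} is a coefficient-free sentence saying that every solution of finitely many given equations satisfies one further equation.

\begin{corollary}\label{Cor:Inequations}
There is a torsion-free two-generator group with decidable Diophantine problem and undecidable existential theory. Even the set of its quasi-identities in two variables is undecidable. More generally, for any c.e.\ Turing degrees $\mathbf{a}\le\mathbf{b}$ there is a torsion-free two-generator group whose Diophantine problem has degree $\mathbf{a}$ and whose existential theory has degree $\mathbf{b}$.
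\end{corollary}
\begin{proof}
For the first two assertions take $B_2=Z$. For the last, take c.e.\ sets $A_2\in\mathbf{a}$ and $B_2\in\mathbf{b}$.
\end{proof}

\begin{corollary}\label{Cor:Unknowns}
For every $k\ge0$ there is a torsion-free two-generator group in which systems of equations and inequations in $k$ unknowns are decidable, but single equations in $k+1$ unknowns are not. There is also a torsion-free two-generator group in which systems in $k$ unknowns are decidable for each fixed $k$, although the Diophantine problem is undecidable.
\end{corollary}
\begin{proof}
For the first assertion take $A_{k+1}=Z$. For the second, let $A_k=\{0\}$ if $k\in Z$ and $A_k=\emptyset$ otherwise. Each set $A_1\oplus\cdots\oplus A_k$ is finite, while $\bigoplus_kA_k\equiv Z$.
\end{proof}

\end{document}
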